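\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\proof}{{\bf Proof: }}
\newcommand{\remark}{{\bf Remark: }}
\newcommand{\example}{{\bf Example: }}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\hb}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Zp}{{\bf Z}_{(p)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\title{\bf A binomial congruence, wall-crossing, and integrality of Donaldson-Thomas type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} The integrality of the exponents in the wall-crossing formula of M.~Kontsevich and Y.~Soibelman, a theorem of M.~Reineke, is deduced from a single congruence for binomial coefficients. The proof is self-contained and uses no quivers, moduli spaces or quantization. Reineke's duality for Euler products follows from the same congruence, and his functional equations for Euler characteristics of quiver moduli are obtained separately by a double count.
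\end{abstract}

\section{Introduction}

In \cite[1.4]{KS}, the jump of Donaldson-Thomas type invariants across a wall is encoded in rational numbers $d(a,b,m)$, the exponents which appear when a product of two automorphisms of ${\bf Q}[[x,y]]$ is rewritten in the opposite order of slopes. Conjecture 1 of that paper predicts that these numbers are integers.\\[1ex]
In \cite[Theorem 6.3]{R}, Reineke proves this in three steps. By \cite{RWC}, the factorization is governed by Euler characteristics of framed quiver moduli. These satisfy functional equations \cite[Theorem 4.2]{R}, obtained from the stratifications and cell decompositions of \cite{ER}. Finally, an arithmetic duality for Euler products \cite[Theorem 5.9]{R} converts the equations into integrality. Later approaches work with a $q$-deformation: quantum admissible series form a group by \cite[Section 6]{KS2}, and the refined invariants of quivers are identified with intersection cohomology in \cite{MR}; see \cite{Bo} for scattering diagrams. These results say more than numerical integrality, but they rest on a considerable amount of theory.\\[1ex]
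Our main aim is a direct proof of Reineke's integrality theorem. After fixing notation in Section \ref{recoll}, we show in Section \ref{congruence} that, for every prime $p$, the wall-crossing automorphisms commute with a Frobenius operator up to an error which lies in a specific lattice. This property is inherited by products, and for a generator it amounts to one binomial congruence. Reading off a single coefficient then gives integrality, for any word in the generators and any ordering of the factors; see Theorem \ref{main} and Corollary \ref{conj}. None of the three steps above is needed, and the proof is complete at the end of Section \ref{app}.\\[1ex]
A secondary aim is to give short proofs of the two intermediate theorems of \cite{R}, which are of independent interest. The duality is another instance of the Frobenius congruence (Section \ref{euler}). The functional equations come from computing one weighted Euler characteristic in two ways, without local quivers or cell decompositions (Section \ref{fe}).\\[1ex]
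Several ingredients are taken from earlier work. Testing the integrality of polylogarithm expansions with a Frobenius operator is the method of \cite{KSV}. The closest precedent is \cite{SVW1,SVW2}, where this method is applied to the duality for Euler products, called integrality of framing there; \cite{SVW1} also gives an interpretation in terms of $K_2$, and reports that Kontsevich found it as well and used it for integrality theorems. Lemma \ref{binom} is a weak, signed form of Jacobsthal's congruence (see \cite{Ge}), which is quoted in \cite{R} and is proved here by the classical pairing of factors. The lattice $L'$ below is the module of formal derivatives familiar from work of Katz; see \cite{BV}. The reduction to $m=1$ is from \cite[1.4]{KS}, and the alternating sum in Section \ref{fe} is modelled on the Hall algebra inversion formula of \cite[Section 3]{RC}. What seems to be new is Proposition \ref{key} and its use, together with the double count of Section \ref{fe}.

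\section{Recollections on wall-crossing automorphisms}\label{recoll}

Let $\Gamma={\bf N}^2\setminus 0$. For $(a,b)\in\Gamma$ and $m\geq 1$, consider the continuous automorphism
$$T_{a,b}^{(m)}:\quad x\mapsto x(1-(-1)^{mab}x^ay^b)^{-mb},\quad y\mapsto y(1-(-1)^{mab}x^ay^b)^{ma}$$
of ${\bf Q}[[x,y]]$. It fixes $x^ay^b$, and its $c$-th power, for $c\in{\bf Q}$, is obtained by multiplying the exponents $-mb$ and $ma$ by $c$. The numbers $d(a,b,m)\in{\bf Q}$ are defined in \cite[1.4]{KS} by
\begin{equation}\label{wc}T_{1,0}^{(m)}T_{0,1}^{(m)}=\prod_{b/a\text{ decreasing}}(T_{a,b}^{(m)})^{d(a,b,m)}.\end{equation}
For $\gamma=(a,b)$ and $\gamma'=(a',b')$ in $\Gamma$, we write
$$\deg\gamma=a+b,\quad|\gamma|=\gcd(a,b),\quad\{\gamma,\gamma'\}=ab'-a'b,\quad z_\gamma=(-1)^{ab}x^ay^b.$$
Put $T_\gamma=T_{a,b}^{(1)}$, and let $G$ be the group generated by all $T_\gamma$. The definitions give
\begin{equation}\label{action}z_\gamma z_\alpha=(-1)^{\{\gamma,\alpha\}}z_{\alpha+\gamma},\qquad T_\gamma^c(z_\alpha)=z_\alpha(1-z_\gamma)^{c\{\gamma,\alpha\}}.\end{equation}
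The operator $T_\gamma^c-{\rm id}$ raises degrees by at least $\deg\gamma$. Hence a product $g=\prod_{\gamma\in\Gamma}T_\gamma^{c_\gamma}$ makes sense for any total order on $\Gamma$ and any $c_\gamma\in{\bf Q}$. Let $g_{<n}$ be the finite subproduct over all $\gamma$ of degree less than $n$. Modulo operators which raise degrees by more than $n$, the factors of degree greater than $n$ are trivial, and those of degree $n$ commute with all factors. Therefore
\begin{equation}\label{lead}g_{<n}^{-1}g(z_\alpha)=z_\alpha-\sum_{\deg\gamma=n}c_\gamma\{\gamma,\alpha\}z_\gamma z_\alpha+(\text{terms of degree}>\deg\alpha+n).\end{equation}

\section{A Frobenius congruence for the group $G$}\label{congruence}

Fix a prime $p$. Ideals and congruences are taken in the ring $\Zp$ of rational numbers with denominator prime to $p$. For $A\in{\bf Z}$ and $j\in{\bf N}$, put
$$C(A,j)=(-1)^{j(A+1)}\binom{A}{j},$$
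and let $C(A,j)=0$ if $j$ is not an integer. By (\ref{action}), we have
\begin{equation}\label{expand}T_\gamma^{\pm1}(z_\alpha)=\sum_{j\geq 0}C(A,j)z_{\alpha+j\gamma}\quad\text{for }A=\pm\{\gamma,\alpha\}.\end{equation}
The identity $j\binom{A}{j}=A\binom{A-1}{j-1}$ shows that
\begin{equation}\label{absorb}A\text{ divides }j\,C(A,j).\end{equation}

\begin{lemma}\label{binom} If $p\mid A$, then $C(A,j)\equiv C(A/p,j/p)$ modulo the ideal $J=(A^2,jA)$, for all $j\in{\bf N}$.
\end{lemma}

\proof For $j=0$, both sides equal $1$. If $p\nmid j$, then $J=(A)$ and (\ref{absorb}) applies. So let $j$ be a positive multiple of $p$, and put $B=\binom{A/p}{j/p}$. Then
$$\binom{A}{j}=\frac{A}{j}\prod_{0<i<j}\frac{A-i}{i}=B\prod_{0<i<j,\;p\nmid i}\frac{A-i}{i}.$$
In the last product, we pair the index $i$ with $j-i$:
$$\frac{A-i}{i}\cdot\frac{A-(j-i)}{j-i}=1+\frac{A(A-j)}{i(j-i)}\equiv 1\bmod J.$$
If $p$ is odd, or if $p=2$ and $4\mid j$, then all factors are paired and the signs in $C(A,j)$ and $C(A/p,j/p)$ agree, so we are done.\\[1ex]
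Otherwise $p=2$, and the odd index $i=j/2$ is left over. Then $J=(2A)$, and the claim becomes
$$B(A/i-1)\equiv(-1)^{A/2+1}B\bmod J.$$
If $A/2$ is odd, then $J=(4)$ and $A/i-1\equiv 1$. If $A/2$ is even, then $B=\binom{A/2}{i}$ is even by (\ref{absorb}), so $BA/i\in J$.\hb

We define two $\Zp$-submodules of ${\bf Q}[[x,y]]$, and a continuous linear operator on the series without constant term, by
$$L=\prod_{\alpha\in\Gamma}\Zp\,\frac{z_\alpha}{|\alpha|},\qquad L'=\prod_{\alpha\in\Gamma}\Zp\,|\alpha|z_\alpha,\qquad\Phi(z_\alpha)=\frac{z_{p\alpha}}{p}.$$
We write $[g,\Phi]=g\Phi-\Phi g$.

\begin{proposition}\label{key} Every $g\in G$ satisfies
$$gL\subset L,\qquad gL'\subset L',\qquad[g,\Phi]L\subset L'.$$
\end{proposition}

\proof Since $[gh,\Phi]=g[h,\Phi]+[g,\Phi]h$, the three conditions together are inherited by products. We may thus assume $g=T_\gamma^{\pm1}$, and by continuity it suffices to test them on monomials.\\[1ex]
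Consider a term $cz_\beta$ of (\ref{expand}), where $c=C(A,j)$ and $\beta=\alpha+j\gamma$. We have $A=\pm\{\gamma,\alpha\}=\pm\{\gamma,\beta\}$ and $jA=\pm\{\beta,\alpha\}$, so that
\begin{equation}\label{div}|\alpha|\text{ and }|\beta|\text{ divide }A,\qquad|\alpha||\beta|\text{ divides }A^2\text{ and }jA.\end{equation}
The vector $c\beta-c\alpha=cj\gamma$ is divisible by $A$, by (\ref{absorb}). Hence $|\alpha|$ divides $c|\beta|$, and $|\beta|$ divides $c|\alpha|$. These are the first two inclusions.\\[1ex]
For the third, let $\alpha'\in\Gamma$ and take $\alpha=p\alpha'$. Then $p\mid A$, and (\ref{expand}) gives
$$[g,\Phi]\left(\frac{z_{\alpha'}}{|\alpha'|}\right)=\sum_{j\geq 0}\frac{C(A,j)-C(A/p,j/p)}{|\alpha|}\,z_{\alpha+j\gamma}.$$
By Lemma \ref{binom} and (\ref{div}), the $j$-th numerator is divisible by $|\alpha||\alpha+j\gamma|$, so the sum lies in $L'$.\hb

\section{Application to Donaldson-Thomas type invariants}\label{app}

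\begin{theorem}\label{main} If an element $g\in G$ is written as $g=\prod_{\gamma\in\Gamma}T_\gamma^{c_\gamma}$ with $c_\gamma\in{\bf Q}$, for any total order on $\Gamma$, then all $c_\gamma$ are integers.
\end{theorem}

\proof Let $\gamma$ have degree $n$, and assume by induction that all exponents of smaller degree are integers. Then $h=g_{<n}^{-1}g$ belongs to $G$. Let $p$ be a prime and $k=|\gamma|$. One entry of $\gamma/k$ is prime to $p$, so we can choose $\alpha\in\{(k,0),(0,k)\}$ such that $\{\gamma,\alpha\}=k^2u$ with $u$ an integer prime to $p$.\\[1ex]
We compute the coefficient of $z_{p\alpha+\gamma}$ in $[h,\Phi](z_\alpha/k)$ from (\ref{lead}). The series $h\Phi(z_\alpha/k)=h(z_{p\alpha})/(pk)$ contributes $\pm kuc_\gamma$. The series $\Phi h(z_\alpha/k)$ contributes nothing: apart from a multiple of $z_{p\alpha}$, its terms have degree at least $pk+pn$, whereas $\deg(p\alpha+\gamma)=pk+n$. Proposition \ref{key} now yields
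$$kuc_\gamma\in|p\alpha+\gamma|\,\Zp\subset k\,\Zp.$$
Thus $c_\gamma\in\Zp$ for every prime $p$, that is, $c_\gamma\in{\bf Z}$.\hb

We obtain \cite[Theorem 6.3]{R}, which is \cite[Conjecture 1]{KS}:

\begin{corollary}\label{conj} All exponents $d(a,b,m)$ in (\ref{wc}) are integers.
\end{corollary}

\proof The substitution $\iota:x\mapsto x$, $y\mapsto y^m$ satisfies $\iota\circ(T_{a,b}^{(m)})^c=T_{(a,mb)}^c\circ\iota$ for all $c\in{\bf Q}$. By (\ref{wc}), the automorphisms
$$T_{(1,0)}T_{(0,m)}\quad\text{and}\quad\prod_{b/a\text{ decreasing}}T_{(a,mb)}^{d(a,b,m)}$$
therefore agree on $x$ and on $y^m$. Each of them multiplies $y$ by a series with constant term $1$, and such a series is determined by its $m$-th power. So they are equal, and Theorem \ref{main} applies.\hb

\remark The inclusions of Proposition \ref{key} pass to limits, so Theorem \ref{main} also holds for the closure of $G$. In particular, reordering an infinite product with integer exponents again produces integer exponents.

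\section{Application to Euler products}\label{euler}

Proposition \ref{key} also implies the duality \cite[Theorems 5.1, 5.9]{R}.

\begin{theorem} Let $N\in{\bf Z}$, and let $F(t)\in 1+t{\bf Q}[[t]]$ and $a_i,b_i\in{\bf Q}$ satisfy
$$F(t)=\prod_{i\geq 1}(1-((-1)^Nt)^i)^{-ia_i}=\prod_{i\geq 1}(1-(tF(t)^N)^i)^{ib_i}.$$
Then the $a_i$ are all integers precisely when the $b_i$ are all integers.
\end{theorem}

\proof If $N=0$, then $a_i=-b_i$; so assume $N\neq 0$. Put $H(x)=\prod_i(1-x^i)^{ib_i}$. The series $w=tF(t)^N$ satisfies $w=tH(w)^N$ and $F(t)=H(w)$. Lagrange inversion \cite[Section 5.4]{St} states that $d\,[t^d]f(w)=[x^{d-1}]f'(x)H(x)^{Nd}$ for any power series $f$ and $d\geq 1$, where the brackets extract coefficients. For $f=\log H$, this reads
\begin{equation}\label{lagr}s_d:=\sum_{i\mid d}i^2a_i=\frac{(-1)^{Nd}}{N}[x^d]H(x)^{Nd}.\end{equation}
Suppose that all $b_i$ are integers, and fix $d$ and a prime $p$. Write $N=\varepsilon M$ with $\varepsilon=\pm1$ and $M>0$, and let $g=\prod_{i\leq d}T_{(i,0)}^{\varepsilon b_i}\in G$. Then $g(y)\equiv yH(x)^\varepsilon$ modulo $x^{d+1}$. For $1\leq r\leq d$, the coefficient of $z_{(r,Mr)}$ in $g(z_{(0,Mr)})$ is therefore $Ns_r$. The first and third inclusions of Proposition \ref{key} give, respectively,
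$$s_d\in\Zp,\qquad s_d-s_{d/p}\in d^2\Zp\ \text{ if }p\mid d.$$
By M\"obius inversion, $d^2a_d=\sum_{r\mid d}\mu(d/r)s_r$. If $p\mid d$, the terms of this sum combine into differences $\pm(s_r-s_{r/p})$ with $p\nmid d/r$. Hence $a_d\in\Zp$, whether or not $p$ divides $d$, and so $a_d\in{\bf Z}$.\\[1ex]
For the converse, (\ref{lagr}) shows that $a_d+(-1)^{Nd}b_d$ depends only on $b_1,\ldots,b_{d-1}$. If these are integers, then so is this number, by the first part applied to the sequence $b_1,\ldots,b_{d-1},0,0,\ldots$. The claim follows by induction on $d$.\hb

\section{Functional equations for framed quiver moduli}\label{fe}

This section is independent of the preceding ones. Let $Q$ be a finite quiver with vertex set $I$ and Euler form $\langle d,e\rangle=\sum_id_ie_i-\sum_{\rho:i\rightarrow j}d_ie_j$. Fix a stability $\Theta$ and a slope $\mu$, and let $\Lambda_\mu^+\subset{\bf N}I$ consist of $0$ and the dimension vectors of slope $\mu$. The semistable complex representations of slope $\mu$ form an abelian category $\mathcal{A}$, closed under extensions, whose simple and semisimple objects are the stable and the polystable ones. For $e\in\Lambda_\mu^+\setminus 0$, let $\chi_e$ be the Euler characteristic of the moduli space $M_e^{st}(Q)$ of stable representations \cite{King}. Products over $e$ range over $\Lambda_\mu^+\setminus 0$.\\[1ex]
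Fix $n\in{\bf N}I$. A pair $(M,f)$ is an object $M$ of $\mathcal{A}$ together with linear maps $f_i:{\bf C}^{n_i}\rightarrow M_i$, and morphisms of pairs are required to respect these maps. The pair is stable if no proper subobject of $M$ in $\mathcal{A}$ contains the image of $f$. Thus there is at most one morphism from one stable pair to another, and it is surjective. The stable pairs of dimension vector $d$ have a moduli space $M_{d,n}^\Theta(Q)$, of which we use only the existence \cite{ER}.\\[1ex]
We integrate constructible functions against the compactly supported Euler characteristic $\chi$. Such an integral may be computed by first integrating over the fibres of any map with constructible graph (see \cite{Mac}). All sets and maps below are defined, for fixed dimension vectors, by polynomial conditions and quantifiers on matrices, and so are constructible by Chevalley's theorem.

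\begin{lemma}\label{ext} Let $(M',f')$ be a stable pair of dimension vector $d$, and put $h(e)=n\cdot e-\langle d,e\rangle$. Let $K=\bigoplus_SS^{m_S}$ be a polystable object of $\mathcal{A}$, the $S$ being pairwise non-isomorphic and stable. The classes of stable pairs which map to $(M',f')$ with kernel isomorphic to $K$ are parametrized by the product of Grassmannians $\prod_S{\rm Gr}(m_S,{\bf C}^{h(\dimv S)})$.
\end{lemma}

\proof For $U$ in $\mathcal{A}$, let $E(U)$ be the set of classes of extensions $0\rightarrow U\rightarrow M\rightarrow M'\rightarrow 0$ equipped with a lift $f$ of $f'$. Writing $M$ and $f$ in block form identifies $E(U)$ with the cokernel of the map
$$\bigoplus_i{\rm Hom}(M'_i,U_i)\rightarrow\bigoplus_{\rho:i\rightarrow j}{\rm Hom}(M'_i,U_j)\oplus\bigoplus_i{\rm Hom}({\bf C}^{n_i},U_i)$$
which sends $\varphi$ to $(\varphi_jM'_\rho-U_\rho\varphi_i,\ \varphi_if'_i)$. An element of the kernel is a morphism $M'\rightarrow U$ annihilating $f'$, and is zero by stability. Hence $\dim E(U)=h(\dimv U)$.\\[1ex]
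As $E$ is a linear functor, an element $\xi\in E(K)$ amounts to a tuple of linear maps
$$\xi_S:{\bf C}^{m_S}={\rm Hom}(K,S)\rightarrow E(S),\quad\psi\mapsto\psi_*\xi.$$
Let $(M,f)$ be the pair defined by $\xi$. Then $\psi_*\xi=0$ if and only if $\psi$ extends to a morphism $M\rightarrow S$ annihilating $f$. Now $(M,f)$ is unstable exactly when some non-zero morphism from $M$ to a stable object of $\mathcal{A}$ annihilates $f$. Such a morphism is non-zero on $K$, because $(M',f')$ is stable. So $(M,f)$ is stable if and only if all $\xi_S$ are injective. Since the morphism to $(M',f')$ is unique, two such $\xi$ define isomorphic pairs exactly when they are conjugate under ${\rm Aut}(K)=\prod_S{\rm GL}_{m_S}({\bf C})$, that is, when their maps $\xi_S$ have the same images.\hb

We can now derive \cite[Theorem 4.2]{R}.

\begin{theorem} For $d\in\Lambda_\mu^+\setminus 0$, let $R^d(t)\in{\bf Q}[[\Lambda_\mu^+]]$ be the series determined recursively by
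$$R^d(t)=1+t^dR^d(t)\prod_eR^e(t)^{-\langle d,e\rangle\chi_e}.$$
Then
$$\sum_{d\in\Lambda_\mu^+}\chi(M_{d,n}^\Theta(Q))t^d=\prod_eR^e(t)^{(n\cdot e)\chi_e}.$$
\end{theorem}

\proof Consider the classes of morphisms $(M,f)\rightarrow(M',f')$ of stable pairs whose kernel $K$ is polystable or zero. For fixed dimension vectors, they form a constructible subset of a product of two moduli spaces. We integrate the function $(-1)^{{\rm length}(K)}t^{\dimv M}$ over these sets in two ways, the length being taken in $\mathcal{A}$.\\[1ex]
First fix $(M,f)$. Quotients of stable pairs are stable, so $K$ runs through all subobjects of the socle $\bigoplus_SS^{k_S}$ of $M$ in $\mathcal{A}$. Since $\chi({\rm Gr}(m,{\bf C}^k))=\binom{k}{m}$, the integral over this fibre is $t^{\dimv M}\prod_S(1-1)^{k_S}$, which vanishes unless $M=0$. The total integral is thus $1$.\\[1ex]
Now fix $(M',f')$, of dimension vector $d$. By Lemma \ref{ext}, a given class $K=\bigoplus_SS^{m_S}$ contributes
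$$t^d\prod_S\binom{h(\dimv S)}{m_S}(-t^{\dimv S})^{m_S}.$$
Keep the set of occurring $S$ fixed and sum over all $m_S\geq 1$. Each $S$ of dimension vector $e$ then yields the factor $(1-t^e)^{h(e)}-1$. The space of $l$-element subsets of $M_e^{st}(Q)$ has Euler characteristic $\binom{\chi_e}{l}$, as one sees by choosing the points one at a time and dividing by $l!$. The integral over the fibre is therefore
$$t^d\prod_e\sum_{l\geq 0}\binom{\chi_e}{l}\left((1-t^e)^{h(e)}-1\right)^l=t^d\prod_e(1-t^e)^{h(e)\chi_e}.$$
Comparing the two computations, we find
\begin{equation}\label{count}\sum_{d\in\Lambda_\mu^+}\chi(M_{d,n}^\Theta(Q))\,t^d\prod_e(1-t^e)^{(n\cdot e-\langle d,e\rangle)\chi_e}=1.\end{equation}
The substitution $t^d\mapsto t^d\prod_eR^e(t)^{-\langle d,e\rangle\chi_e}$ is a continuous ring endomorphism of ${\bf Q}[[\Lambda_\mu^+]]$. By the defining equations, it sends $1-t^e$ to $R^e(t)^{-1}$. It thus transforms (\ref{count}) into
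$$\sum_{d\in\Lambda_\mu^+}\chi(M_{d,n}^\Theta(Q))\,t^d\prod_eR^e(t)^{-(n\cdot e)\chi_e}=1,$$
which is the assertion.\hb

\begin{thebibliography}{99}
\bibitem{BV} F.~Beukers, M.~Vlasenko, {\it Dwork crystals I}. Int. Math. Res. Not. (2021).
\bibitem{Bo} P.~Bousseau, {\it The quantum tropical vertex}. Geom. Topol. 24 (2020), 1297--1379.
\bibitem{ER} J.~Engel, M.~Reineke, {\it Smooth models of quiver moduli}. Math. Z. 262 (2009), 817--848.
\bibitem{Ge} I.~Gessel, {\it Some congruences for generalized Euler numbers}. Canad. J. Math. 35 (1983), 687--709.
\bibitem{King} A.~King, {\it Moduli of representations of finite-dimensional algebras}. Quart. J. Math. Oxford 45 (1994), 515--530.
\bibitem{KSV} M.~Kontsevich, A.~Schwarz, V.~Vologodsky, {\it Integrality of instanton numbers and $p$-adic B-model}. Phys. Lett. B 637 (2006), 97--101.
\bibitem{KS} M.~Kontsevich, Y.~Soibelman, {\it Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}. arXiv:0811.2435.
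\bibitem{KS2} M.~Kontsevich, Y.~Soibelman, {\it Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson-Thomas invariants}. Commun. Number Theory Phys. 5 (2011), 231--352.
\bibitem{Mac} R.~MacPherson, {\it Chern classes for singular algebraic varieties}. Ann. of Math. 100 (1974), 423--432.
\bibitem{MR} S.~Meinhardt, M.~Reineke, {\it Donaldson-Thomas invariants versus intersection cohomology of quiver moduli}. J. Reine Angew. Math. 754 (2019), 143--178.
\bibitem{RC} M.~Reineke, {\it Counting rational points of quiver moduli}. arXiv:math/0505389.
\bibitem{RWC} M.~Reineke, {\it Poisson automorphisms and quiver moduli}. arXiv:0804.3214.
\bibitem{R} M.~Reineke, {\it Cohomology of quiver moduli, functional equations, and integrality of Donaldson-Thomas type invariants}. arXiv:0903.0261.
\bibitem{SVW1} A.~Schwarz, V.~Vologodsky, J.~Walcher, {\it Framing the di-logarithm (over ${\bf Z}$)}. arXiv:1306.4298.
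\bibitem{SVW2} A.~Schwarz, V.~Vologodsky, J.~Walcher, {\it Integrality of framing and geometric origin of 2-functions}. arXiv:1702.07135.
\bibitem{St} R.~Stanley, {\it Enumerative Combinatorics, Vol. 2}. Cambridge University Press, 1999.
\end{thebibliography}

\end{document}
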